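\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{geometry}
\usepackage{xcolor}
\usepackage{shuffle}
\usepackage{mathtools}
\usepackage{parskip}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\one}{\textcolor{blue}{1}}
\newcommand{\tlog}{\log^{\otimes}}
\newcommand{\texp}{\exp^{\otimes}}
\renewcommand{\hat}{\widehat}

\begin{document}
\title[Signature stopping by separation]{Optimal stopping with signatures by separation of compact sets}
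\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bayer, Hager, Riedel and Schoenmakers that hitting times of half-spaces by the \emph{rough path signature} achieve the value of an optimal stopping problem. Up to a small delay and an event of small probability, every stopping time is described by two disjoint compact sets of signatures, a continuation region and a stopping region. Any two such sets are separated by a hyperplane. The argument needs no randomized stopping times, no space of stopped rough paths and no general uniqueness theorem for signatures. The same two sets also yield the corresponding theorem for deep signature stopping rules.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The \emph{signature} of a path, i.e., the sequence of its iterated integrals, is a central object in the theory of \emph{rough paths}, see \cite{LCL07,FV10}. Its linear functionals play the role of polynomials on path space. This makes them natural candidates for parameterizing strategies in control problems with memory, as was done for optimal execution in \cite{KLP20}.

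Bayer, Hager, Riedel and Schoenmakers \cite{BHRS23} brought this idea to \emph{optimal stopping}. Let $\hat\X$ be a random geometric rough path over a time-augmented process $\hat X_t=(t,X_t)$, $t\in[0,T]$. Denote by $\hat\X^{<\infty}$ its signature and by $\mathcal S$ the set of stopping times of its natural filtration. With a linear functional $l$ they associate the \emph{signature stopping time}
\begin{equation}\label{eq:hitting}
 \tau_l\coloneqq\inf\big\{t\in[0,T]\,:\,\langle l,\hat\X^{<\infty}_{0,t}\rangle\ge1\big\},\qquad\inf\emptyset\coloneqq\infty.
\end{equation}
Their main result \cite[Theorem 1.1]{BHRS23} says that these stopping times suffice for every continuous adapted reward $Y$ with integrable supremum norm. We prove it in the following form, which includes that case (see Section~\ref{sec:prelim} for the definitions).

\begin{theorem}\label{thm:linear}
Let $Y$ be a right-continuous real-valued process with $\E[\|Y\|_\infty]<\infty$. Then
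\[
 \sup_{l}\E[Y_{\tau_l\wedge T}]=\sup_{\tau\in\mathcal S}\E[Y_{\tau\wedge T}].
\]
\end{theorem}

The difficulty is that a stopping time is only a measurable function of the path, and that a hitting time does not depend continuously on the functional defining it. In \cite{BHRS23} it is overcome along the following route (we use the numbering of the arXiv version).
\begin{enumerate}
\item A Polish space of \emph{stopped rough paths} is constructed, and stopping times are represented by Borel functions on it (Section 3 and Appendix A).
\item These functions are approximated almost everywhere by continuous ones, which serve as intensities of \emph{randomized} stopping times (Proposition 4.2).
\item Continuous intensities are approximated by linear ones, using a density result from \cite{KLP20} which rests on the uniqueness theorem for signatures \cite{BGLY16}. An integral formula for the expected reward allows passage to the limit (Proposition 4.4, Lemma 5.2 and Proposition 5.3).
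\item The randomization is removed (Proposition 5.5).
\end{enumerate}
The later treatments known to us also pass through randomized stopping times, see the survey \cite{MD25} and the recent paper \cite{WC26}, where the argument is adapted to right-continuous losses. Related density theorems for progressively measurable processes are proved in \cite{BBHRN25,BPS25}, again on spaces of stopped rough paths.

Our proof approximates no policy. Given a stopping time $\tau$, we discard an event of small probability and collect the signatures seen up to time $\tau$ in a compact set $C$, and those seen after time $\tau+\varepsilon$ in a compact set $D$. These sets are disjoint, because the signature records the past and the past decides whether $\tau$ has occurred. Hence, a hyperplane separates them, and the signature crosses this hyperplane between $\tau$ and $\tau+\varepsilon$. Beyond the basic properties of the signature, we only use inner regularity of measures and the Stone--Weierstrass theorem. The complete argument consists of Lemmas~\ref{lem:past} and~\ref{lem:separation} and Propositions~\ref{prop:regions} and~\ref{prop:linear}.

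A neural network can separate $C$ and $D$ as well. This gives the second theorem of \cite{BHRS23}, which we obtain in Section~\ref{sec:deep} for an arbitrary law of the random threshold.

\begin{theorem}\label{thm:deep}
Let $Y$ be as in Theorem~\ref{thm:linear}, and let $Z$ be a $(0,\infty)$-valued random variable independent of $(\hat\X,Y)$. Denote by $\mathcal T_{\log}$ the class of neural networks applied to a truncated log-signature, and set
\begin{equation}\label{eq:randomized}
 \tau^r_\theta\coloneqq\inf\Big\{t\in[0,T]\,:\,\int_0^t\theta\big(\hat\X^{<\infty}_{0,s}\big)^2\,ds\ge Z\Big\}.
\end{equation}
Then
\[
 \sup_{\theta\in\mathcal T_{\log}}\E[Y_{\tau^r_\theta\wedge T}]=\sup_{\tau\in\mathcal S}\E[Y_{\tau\wedge T}].
\]
\end{theorem}

Several ingredients are known. The moment argument in Lemma~\ref{lem:past} appears in \cite[Lemma 2.6]{CGS23} for semimartingales, see also \cite{CST26} for rough paths. Combining the shuffle identity with the Stone--Weierstrass theorem, as in Lemma~\ref{lem:separation}, is the standard way of proving universality of signatures, see, e.g., \cite{LLN13,KLP20}. The fact that a stopping time cannot anticipate is used in the manner of Galmarino's test. For Markov processes in discrete time, stopping regions are replaced by compact subsets in \cite{BCJ19}. Our contribution is the pair of regions in Proposition~\ref{prop:regions}, which controls all times simultaneously and replaces the four steps above.

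\subsection*{Outline of the paper}
Section~\ref{sec:prelim} fixes the setting. The continuation and stopping regions are constructed in Section~\ref{sec:paths}. Theorem~\ref{thm:linear} is proved in Section~\ref{sec:linear} and Theorem~\ref{thm:deep} in Section~\ref{sec:deep}.

\section{Preliminaries}\label{sec:prelim}

We keep the notation of \cite{BHRS23} as far as possible. Throughout, $T>0$, $p\ge1$ and $V=\R^{1+d}$ are fixed.

\subsection{Words and shuffles}
Let $\mathcal W$ be the countable set of finite words in the letters $\one,\dots,\textcolor{blue}{d+1}$, including the empty word $\varnothing$. The letter $\one$ stands for the time component. We identify the extended tensor algebra $T((V))$ with $\R^{\mathcal W}$, equipped with the \emph{product topology}, and $T(V^*)$ with the space of finite linear combinations of words. Every $l\in T(V^*)$ defines a continuous linear functional $\langle l,\cdot\rangle$ on $T((V))$. We write $l\one$ for the result of appending the letter $\one$ to each word of $l$.

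The \emph{shuffle product} $w\shuffle v\in T(V^*)$ of two words is the sum of all their order-preserving interleavings, extended bilinearly to $T(V^*)$. The \emph{group-like elements} are those $\bg\in T((V))$ for which
\begin{equation}\label{eq:shuffle}
 \langle\varnothing,\bg\rangle=1\quad\text{and}\quad
 \langle l_1,\bg\rangle\langle l_2,\bg\rangle=\langle l_1\shuffle l_2,\bg\rangle\quad\text{for all }l_1,l_2\in T(V^*).
\end{equation}
They form a closed set $G(V)\subset T((V))$.

\subsection{Rough paths and their signatures}
Let $\hat\Omega^p_T$ be the $p$-variation closure of the step-$\lfloor p\rfloor$ lifts of the paths $t\mapsto(t,X_t)$ with $X\colon[0,T]\to\R^d$ piecewise smooth. The signature of $\hat\X\in\hat\Omega^p_T$ is defined by Lyons' extension theorem \cite[Theorems 3.7 and 3.10]{LCL07}. It is a continuous path $t\mapsto\hat\X^{<\infty}_{0,t}\in G(V)$ whose first $\lfloor p\rfloor$ levels are $\hat\X$, and it is given by iterated integrals in the piecewise smooth case. Each of its coordinates on $[0,t]$ depends continuously, in the uniform norm, on $\hat\X|_{[0,t]}$. In particular, the identity
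\begin{equation}\label{eq:time}
 \langle l\one,x_t\rangle=\int_0^t\langle l,x_u\rangle\,du,\qquad l\in T(V^*),\ t\in[0,T],
\end{equation}
holds for $x_t=\hat\X^{<\infty}_{0,t}$, since it holds for piecewise smooth paths by definition.

From now on, $\hat\X$ is a random element of $\hat\Omega^p_T$ on a probability space $(\Omega,\mathcal F,\P)$, and we abbreviate $\bS_t\coloneqq\hat\X^{<\infty}_{0,t}$. By the above,
\[
 \mathcal F_t\coloneqq\sigma(\hat\X_{0,s}:s\le t)=\sigma(\bS_s:s\le t),
\]
and $\mathcal S$ is the set of $(\mathcal F_t)$-stopping times.

\subsection{Two classical theorems}
We use the following results, see \cite[Theorems 7.1.4 and 2.4.11]{Dud02}.
\begin{itemize}
\item \emph{Inner regularity.} If $\mu$ is a Borel probability measure on a Polish space, $B$ is a Borel set and $\varepsilon>0$, then $\mu(B\setminus K)\le\varepsilon$ for some compact $K\subset B$.
\item \emph{Stone--Weierstrass.} On a compact Hausdorff space, an algebra of continuous real functions which contains the constants and separates points is uniformly dense in the space of all continuous real functions.
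\end{itemize}

\section{Continuation and stopping regions}\label{sec:paths}

Let $\mathcal P$ be the set of continuous paths $x\colon[0,T]\to G(V)$ satisfying \eqref{eq:time}. It is a closed subset of the countable product $C([0,T],\R)^{\mathcal W}$, hence Polish, and the map $(t,x)\mapsto x_t$ is continuous. Put $\mathcal B_t\coloneqq\sigma(x\mapsto x_s:s\le t)$. Then $\mathcal B_T$ is the Borel $\sigma$-algebra of $\mathcal P$, the signature $\bS$ is a random element of $\mathcal P$, and $\mathcal F_t$ consists of the events $\{\bS\in B\}$ with $B\in\mathcal B_t$.

We first recall why the present value of a path in $\mathcal P$ determines its past.

\begin{lemma}\label{lem:past}
If $x,y\in\mathcal P$ and $x_s=y_t$, then $s=t$ and $x=y$ on $[0,t]$.
\end{lemma}

\begin{proof}
Taking $l=\varnothing$ in \eqref{eq:time} gives $s=\langle\one,x_s\rangle=\langle\one,y_t\rangle=t$. We may assume $t>0$. For a word $w$ and $k\ge0$, applying \eqref{eq:time} $k+1$ times yields
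\[
 0=\langle w\underbrace{\one\cdots\one}_{k+1},x_t-y_t\rangle=\int_0^t\frac{(t-u)^k}{k!}\,\langle w,x_u-y_u\rangle\,du.
\]
Thus the continuous function $u\mapsto\langle w,x_u-y_u\rangle$ is orthogonal to all polynomials on $[0,t]$, so it vanishes there.
\end{proof}

The next proposition is the key step.

\begin{proposition}\label{prop:regions}
Let $\tau\in\mathcal S$ with $\tau\le T$, and let $\varepsilon>0$. There are disjoint compact sets $C,D\subset G(V)$ and an event $A$ with $\P(A)\ge1-\varepsilon$ on which
\begin{equation}\label{eq:regions}
 \bS_t\in C\ \text{ for all }0\le t\le\tau,\qquad\bS_t\in D\ \text{ for all }\tau+\varepsilon\le t\le T.
\end{equation}
\end{proposition}

\begin{proof}
Fix an integer $n\ge2T/\varepsilon$ and write $t_j\coloneqq jT/n$ for $j\in\mathbb Z$. For $j=0,\dots,n$, choose $B_j\in\mathcal B_{t_j}$ with $\{\tau\le t_j\}=\{\bS\in B_j\}$, and put $B_j'\coloneqq B_j\setminus\bigcup_{i<j}B_i$. The events $\{\bS\in B_j'\}=\{t_{j-1}<\tau\le t_j\}$ partition $\Omega$. By inner regularity of the law of $\bS$, there are compact sets $K_j\subset B'_j$ such that $A\coloneqq\bigcup_j\{\bS\in K_j\}$ has probability at least $1-\varepsilon$. Define
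\[
 C\coloneqq\bigcup_{j=0}^n\{x_t\,:\,x\in K_j,\ 0\le t\le t_j\},\qquad
 D\coloneqq\bigcup_{j=0}^{n-1}\{x_t\,:\,x\in K_j,\ t_{j+1}\le t\le T\}.
\]
Both sets are compact, being finite unions of continuous images of compact sets. On $\{\bS\in K_j\}$ we have $\tau\le t_j$ and $t_{j+1}\le\tau+\varepsilon$, which gives \eqref{eq:regions}.

Suppose that $C$ and $D$ meet, say $x_s=y_t$ with $x\in K_i$, $s\le t_i$ and $y\in K_j$, $t\ge t_{j+1}$. By Lemma~\ref{lem:past}, $s=t$, so that $j<i$, and $x=y$ on $[0,t]$. Since $B_j\in\mathcal B_t$, membership in $B_j$ depends only on the path on $[0,t]$. Hence $y\in B_j$ implies $x\in B_j$. This contradicts $x\in B_i'$.
\end{proof}

\section{Linear signature stopping policies}\label{sec:linear}

Disjoint compact sets of group-like elements can be separated linearly, with no convexity assumption.

\begin{lemma}\label{lem:separation}
Let $C,D\subset G(V)$ be disjoint compact sets and $a,b>0$. Then there is $l\in T(V^*)$ such that $\theta=\langle l,\cdot\rangle$ satisfies
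\begin{equation}\label{eq:separation}
 |\theta|<a\ \text{ on }C,\qquad\theta>b\ \text{ on }D.
\end{equation}
\end{lemma}

\begin{proof}
The function equal to $0$ on $C$ and to $a+b$ on $D$ is continuous on $C\cup D$. The functionals $\langle l,\cdot\rangle$ separate points and, by \eqref{eq:shuffle}, form an algebra on $C\cup D$ containing the constants. By the Stone--Weierstrass theorem, one of them is at uniform distance less than $a$ from this function.
\end{proof}

We can now prove Theorem~\ref{thm:linear}, together with an approximation statement that does not involve the reward.

\begin{proposition}\label{prop:linear}
For every $\tau\in\mathcal S$ with $\tau\le T$ and every $\varepsilon>0$, there is $l\in T(V^*)$ with
\begin{equation}\label{eq:sandwich}
 \P\big(\tau\le\tau_l\wedge T\le\tau+\varepsilon\big)\ge1-\varepsilon.
\end{equation}
Consequently, if $Y$ is right-continuous and $\E[\|Y\|_\infty]<\infty$, then
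\[
 \sup_{l\in T(V^*)}\E[Y_{\tau_l\wedge T}]=\sup_{\tau\in\mathcal S}\E[Y_{\tau\wedge T}].
\]
\end{proposition}

\begin{proof}
Take $C$, $D$ and $A$ from Proposition~\ref{prop:regions}, and $l$ from Lemma~\ref{lem:separation} with $a=b=1$. On $A$, the process $\langle l,\bS_t\rangle$ is below $1$ for $t\le\tau$ and above $1$ for $\tau+\varepsilon\le t\le T$. This proves \eqref{eq:sandwich}.

Given $\tau\in\mathcal S$, apply \eqref{eq:sandwich} to $\tau\wedge T$ with $\varepsilon=2^{-k}$ to obtain $l_k$. By the Borel--Cantelli lemma, almost surely $0\le\tau_{l_k}\wedge T-\tau\wedge T\le2^{-k}$ for all large $k$. Right-continuity and dominated convergence give $\E[Y_{\tau_{l_k}\wedge T}]\to\E[Y_{\tau\wedge T}]$, which proves ``$\ge$''. The reverse inequality holds because $\{\tau_l\le t\}=\{\max_{s\le t}\langle l,\bS_s\rangle\ge1\}\in\mathcal F_t$, i.e., $\tau_l\in\mathcal S$.
\end{proof}

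\begin{remark}
The result remains true if $(\mathcal F_t)$ is replaced by its right-continuous and complete augmentation. In the proof of Proposition~\ref{prop:regions}, one then chooses $B_j\in\mathcal B_{t_{j+1}\wedge T}$ with $\{\tau\le t_j\}=\{\bS\in B_j\}$ almost surely, and removes a null set from $A$. The disjointness argument is unchanged, since $t\ge t_{j+1}$ there.
\end{remark}

\section{Deep signature stopping policies}\label{sec:deep}

For $N\ge1$, let $\pi_{\le N}$ denote truncation at level $N$. The truncated tensor logarithm $\tlog$ is a polynomial map from $\pi_{\le N}(G(V))$ onto the free step-$N$ nilpotent Lie algebra $\mathfrak g^N(V)$, a finite-dimensional vector space. Its inverse is the truncated exponential $\texp$, which is polynomial as well, see \cite[Chapter 7]{FV10}. Fix a continuous function $\varphi\colon\R\to\R$ which is not a polynomial, acting componentwise on vectors. The following class is the one from \cite[Definition 7.3]{BHRS23}.

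\begin{definition}
We denote by $\mathcal T_{\log}$ the set of functions on $G(V)$ of the form
\[
 \theta=A_0\circ\varphi\circ A_1\circ\dots\circ\varphi\circ A_I\circ\tlog\circ\,\pi_{\le N},
\]
where $N,I,q\ge1$, and $A_I\colon\mathfrak g^N(V)\to\R^q$, $A_1,\dots,A_{I-1}\colon\R^q\to\R^q$ and $A_0\colon\R^q\to\R$ are affine.
\end{definition}

By \cite[Theorem 1]{LLPS93}, every continuous real function on a finite-dimensional vector space can be approximated uniformly on compact sets by networks $A_0\circ\varphi\circ A_1$ of unrestricted width. As in \cite{BHRS23}, we use this to pass from linear to deep policies.

\begin{lemma}\label{lem:deep}
For disjoint compact sets $C,D\subset G(V)$ and $a,b>0$, some $\theta\in\mathcal T_{\log}$ satisfies \eqref{eq:separation}.
\end{lemma}

\begin{proof}
Take $l$ from Lemma~\ref{lem:separation}, and let $N\ge1$ bound the lengths of its words. Approximate $\xi\mapsto\langle l,\texp\xi\rangle$ by networks, uniformly on the compact set $\tlog(\pi_{\le N}(C\cup D))$. The resulting elements of $\mathcal T_{\log}$ converge to $\langle l,\cdot\rangle$ uniformly on $C\cup D$. By compactness, the strict inequalities \eqref{eq:separation} eventually hold for them.
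\end{proof}

Theorem~\ref{thm:deep} is the case $\Theta=\mathcal T_{\log}$ of our last proposition.

\begin{proposition}\label{prop:randomized}
Let $\Theta$ be a class of continuous real functions on $G(V)$ which contains a function satisfying \eqref{eq:separation} for all disjoint compact $C,D\subset G(V)$ and all $a,b>0$. Then, for $Y$ and $Z$ as in Theorem~\ref{thm:deep},
\[
 \sup_{\theta\in\Theta}\E[Y_{\tau^r_\theta\wedge T}]=\sup_{\tau\in\mathcal S}\E[Y_{\tau\wedge T}].
\]
\end{proposition}

\begin{proof}
For ``$\le$'' we condition on $Z$, as in \cite{BHRS23}. Replacing $Z$ by a constant $z>0$ in \eqref{eq:randomized} defines a stopping time $\tau^z_\theta\in\mathcal S$, and independence gives
\[
 \E[Y_{\tau^r_\theta\wedge T}]=\int\E[Y_{\tau^z_\theta\wedge T}]\,\P_Z(dz)\le\sup_{\tau\in\mathcal S}\E[Y_{\tau\wedge T}].
\]
For ``$\ge$'', let $\tau\in\mathcal S$ with $\tau\le T$ and $\varepsilon>0$, and take $C$, $D$ and $A$ from Proposition~\ref{prop:regions}. Choose $a,b>0$ with $\P(a^2T<Z\le b^2\varepsilon)\ge1-\varepsilon$, and then $\theta\in\Theta$ satisfying \eqref{eq:separation}. On $A\cap\{a^2T<Z\le b^2\varepsilon\}$ we have
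\[
 \int_0^\tau\theta(\bS_s)^2\,ds\le a^2T<Z\qquad\text{and, if }\tau+2\varepsilon\le T,\qquad
 \int_{\tau+\varepsilon}^{\tau+2\varepsilon}\theta(\bS_s)^2\,ds\ge b^2\varepsilon\ge Z.
\]
Thus $\P(\tau\le\tau^r_\theta\wedge T\le\tau+2\varepsilon)\ge1-2\varepsilon$. We conclude by the Borel--Cantelli lemma and dominated convergence, exactly as in Proposition~\ref{prop:linear}.
\end{proof}

\begin{remark}
By Lemma~\ref{lem:separation}, we may also take $\Theta=\{\langle l,\cdot\rangle:l\in T(V^*)\}$. Hence, randomized linear policies achieve the optimal value, too. This is the identity on which the linearization in \cite[Section 6]{BHRS23} is based. The continuous density of $Z$ assumed in \cite[Proposition 5.3]{BHRS23} is not needed for it.
\end{remark}

\end{document}
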